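\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Re{{\mathrm{Re}\, }}
\def\Im{{\mathrm{Im}\, }}
\def\diag{{\mathrm{diag}}}
\def\db{\bar{\partial}}
\def\zb{{\bar{z}}}

\begin{document}

\title{A short proof that the Davey--Stewartson flows\\ deform tori into tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec1}

A conformally parameterized surface in $\R^4$ can be recovered by integration
from solutions $\psi$ and $\varphi$ of two Dirac equations with a common
potential $u$. This Weierstrass representation is due to Pedit and Pinkall
\cite{PP} and to Konopelchenko \cite{K2}, who used it to deform surfaces
locally by the Davey--Stewartson (DS) equations (see also \cite{KL}).
Since an integration is involved, a closed surface might open up under such a
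deformation. Taimanov proved that tori stay closed: with a suitable choice of
the nonlocal terms, the equations DS$_2$ and DS$_3$ deform tori into tori and
preserve the Willmore functional \cite[Theorems 4--7]{T2}. He had earlier
obtained the analogous result in $\R^3$ \cite{T1}.

In \cite{T2} the two equations are treated separately. For each of them the
time derivative of a period is written out and reduced to zero by repeated
integrations by parts and substitutions of the Dirac equations; the same
method is followed in \cite{Br}. For DS$_2$ one may instead compute the
velocity of the surface explicitly \cite{KL}, \cite[Proposition 1]{T4}.
A M\"obius invariant construction of the lowest flows was given by Burstall,
Pedit, and Pinkall \cite{BPP}.

Here we give a proof which needs none of these computations and is the same
for all equations. Let $L$ be the Dirac operator and let $\dagger$ denote
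formal transposition. We use two observations:

\begin{itemize}
\item
the deformation has the form $L_t=BL-LA$, $\psi_t=A\psi$,
$\varphi_t=-B^\dagger\varphi$, and the commutators of the first identity with
$z$ and $\zb$ say exactly that the periods are constant;

\item
the equation for the potential has the form $u_t=(\bar P-P^\dagger)[u]$ with a
scalar operator $P$, and any operator $\bar P-P^\dagger$ is skew-Hermitian, so
the Willmore functional $4\int|u|^2$ is constant.
\end{itemize}

The whole proof consists of Proposition \ref{triple} in \S\ref{sec2} and
Theorem \ref{main} in \S\ref{sec4}. As in \cite{T2}, a solution $u$ of the
nonlinear equation is assumed to be given. The existence of $\psi$ and
$\varphi$ for $t>0$, also assumed there, is proved here.

The other two sections are complements. In \S\ref{sec3} we reprove the
existence of a representation and describe those with periodic potentials
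\cite[Theorems 1 and 3]{T2}. In \S\ref{sec5} we show that Theorem \ref{main}
covers the DS equations of every order, for which we know no earlier proof of
closedness, and we find how the deformation depends on the representation.

Our tools are not new. The matrix form of the Weierstrass formulas is as in
\cite{T4}, and \S\ref{sec3} is in essence the construction of paired bundles
from \cite{PP}, written in coordinates. Division of operators and dressing come
from the theory of the KP hierarchy \cite{D}, and the periodic dressing in
\S\ref{sec5} is Krichever's construction of formal Bloch solutions \cite{Kr}.
The commutator of a periodic operator with a coordinate is the velocity
operator of Bloch theory. A related link, between the periods of a surface and
the Fermi curve, was used by Schmidt \cite{S}.

\section{The Weierstrass formulas and the soliton equations}
\label{sec2}

All functions are smooth, $z=x+iy$, $\partial=\partial/\partial z$, and
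$\db=\partial/\partial\zb$. A bar over an operator conjugates its coefficients
and interchanges $\partial$ and $\db$. The transposition $\dagger$ involves no
conjugation: it transposes matrices, reverses products, and changes the signs of
$\partial$ and $\db$. For a scalar operator $P$ and a function $f$ we write
$Pf$ for the composition and $P[f]$ for the value of $P$ on $f$.

For $\psi=(\psi_1,\psi_2)^\top$ put $\psi^\ast=(-\bar\psi_2,\bar\psi_1)^\top$.
We call operators of the form
$\left(\begin{smallmatrix} a & b\\ -\bar b & \bar a\end{smallmatrix}\right)$
{\sl quaternionic}. They commute with $\ast$ and are closed under sums, products,
and transposition. Examples are the Dirac operators
$$
L=\begin{pmatrix}\db & -\bar u\\ u & \partial\end{pmatrix},\qquad
L^\dagger=\begin{pmatrix}-\db & u\\ -\bar u & -\partial\end{pmatrix}.
$$
The equations $L\psi=0$ and $L^\dagger\varphi=0$ are the equations
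${\cal D}\psi=0$ and ${\cal D}^\vee\varphi=0$ of \cite{T2}.

We write a point of $\R^4$ as the matrix
$$
r=\begin{pmatrix} X & Y\\ \bar Y & -\bar X\end{pmatrix},\qquad
X=-x^2-ix^1,\quad Y=-x^3-ix^4,
$$
so that $|r|^2=-\det r$. Given $\psi$ and $\varphi$, take the $2\times2$
matrices $\Psi=(\psi,\psi^\ast)$ and $\Phi=(\varphi,\varphi^\ast)$ and the
$\R^4$-valued form
$$
\omega=\Phi^\top\diag(dz,-d\zb)\,\Psi .
$$
By the Leibniz rule, for any $u$ we have
\begin{equation}
\label{green}
d\omega=\left(\Phi^\top L\Psi-(L^\dagger\Phi)^\top\Psi\right)d\zb\wedge dz .
\end{equation}
Hence if $L\psi=L^\dagger\varphi=0$, then locally $\omega=dr$. We say that
$\psi,\varphi$ give a {\sl Weierstrass representation} of $r$ with the potential
$u$. In coordinates these are the formulas of \cite{K2,T2}.

The induced metric is $-\det\omega=|\psi|^2|\varphi|^2dz\,d\zb$, so $r$ is a
conformal immersion wherever $\psi$ and $\varphi$ do not vanish. The Dirac
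equations give
$r_{z\zb}=\Phi^\top\left(\begin{smallmatrix}0&\bar u\\ u&0\end{smallmatrix}\right)\Psi$,
whence $|r_{z\zb}|=|u||\psi||\varphi|$. Since the mean curvature vector is
${\bf H}=2r_{z\zb}/(|\psi||\varphi|)^2$, the Willmore functional equals
\begin{equation}
\label{willmore}
{\cal W}=\int|{\bf H}|^2\,d\mathrm{Area}=4\int|u|^2\,dx\,dy .
\end{equation}

We turn to deformations. Let $P=\sum_{k=0}^n p_k\partial^k$ be a scalar operator
with coefficients depending on $z$ and $\zb$. Division by $\partial$ with
remainder defines differential operators $Q$ and $R$:
\begin{equation}
\label{div}
uP=\partial Q+P^\dagger[u],\qquad P\bar u=R\,\partial+P[\bar u].
\end{equation}
(The second remainder is found by applying both sides to $1$, and the first by
doing so after transposition.) We call $P$ {\sl admissible} for $u$ if
\begin{equation}
\label{adm}
\db P-P\db=Ru-\bar uQ .
\end{equation}
This condition is linear in $P$. Put
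$$
A=\begin{pmatrix}P&\bar Q\\ -Q&\bar P\end{pmatrix},\qquad
B=\begin{pmatrix}P&R\\ -\bar R&\bar P\end{pmatrix}.
$$

\begin{proposition}
\label{triple}
If $P$ is admissible for $u$, then the equation
\begin{equation}
\label{flow}
u_t=(\bar P-P^\dagger)[u]
\end{equation}
is equivalent to
\begin{equation}
\label{lab}
L_t=BL-LA .
\end{equation}
\end{proposition}

{\sc Proof.} Both sides of (\ref{lab}) are quaternionic, so it suffices to compare
their first rows. The first row of $L_t$ is $(0,-\bar u_t)$. That of $BL-LA$ is
$$
\left(P\db+Ru-\db P-\bar uQ,\ \ (R\partial-P\bar u)+(\bar u\bar P-\db\bar Q)\right),
$$
which by (\ref{adm}) and (\ref{div}) equals
$\left(0,\,-P[\bar u]+\overline{P^\dagger[u]}\right)$. This proves the
proposition.

\medskip

Now let $u$ be periodic with respect to a lattice $\Lambda\subset\C$. By Fourier
series, the equations
$$
v_\zb=(|u|^2)_z,\qquad w_\zb=(\bar uu_z)_z,\qquad w'_z=(\bar uu_\zb)_\zb
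$$
have unique periodic solutions with zero means. These are the solutions chosen
in \cite{T2}, and uniqueness gives $w+\bar w'=v_z$.

{\sc The DS$_2$ equation.} For $P_2=\partial^2+2v$ we have
$$
Q=u\partial-u_z,\qquad R=\bar u\partial+2\bar u_z,\qquad
Ru-\bar uQ=2(|u|^2)_z .
$$
So $P_2$ is admissible, and for $P=-iP_2$ the equation (\ref{flow}) reads
\begin{equation}
\label{ds2}
u_t=i\left(u_{zz}+u_{\zb\zb}+2(v+\bar v)u\right).
\end{equation}

{\sc The DS$_3$ equation.} For $P_3=\partial^3+3v\partial+3\bar w'$ we have
$$
Q=u\partial^2-u_z\partial+u_{zz}+3vu,\qquad
R=\bar u\partial^2+3\bar u_z\partial+3\bar u_{zz}+3v\bar u,
$$
$$
Ru-\bar uQ=3(|u|^2)_z\partial+3(u\bar u_z)_z .
$$
So $P_3$ is admissible. Since $-P_3^\dagger=\partial^3+3v\partial+3w$, for $P=P_3$
the equation (\ref{flow}) reads
\begin{equation}
\label{ds3}
u_t=u_{zzz}+u_{\zb\zb\zb}+3(vu_z+\bar vu_\zb)+3(w+w')u .
\end{equation}

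The {\sl deformation of a surface} corresponding to (\ref{flow}) is defined by
\begin{equation}
\label{lin}
L\psi=0,\quad \psi_t=A\psi,\qquad\quad
L^\dagger\varphi=0,\quad \varphi_t=-B^\dagger\varphi .
\end{equation}
Transposing the second formula in (\ref{div}), we see that $-B^\dagger$ is the
operator $A$ constructed from $(\bar u,-P^\dagger)$ in place of $(u,P)$. Thus in
the notation of \cite{T2}, with $v_1=\bar v_2=2v$, the pair $(A,-B^\dagger)$ is
$(iA_2^+,-iA_2^-)$ for (\ref{ds2}) and $(A_3^+,A_3^-)$ for (\ref{ds3}), and our
deformations are the ones studied there.

\section{Existence of a representation}
\label{sec3}

The form $\omega$ is unchanged by the gauge transformations
\begin{equation}
\label{gauge}
(\psi_1,\psi_2)\to(e^f\psi_1,e^{\bar f}\psi_2),\qquad
(\varphi_1,\varphi_2)\to(e^{-f}\varphi_1,e^{-\bar f}\varphi_2).
\end{equation}
We say that $\psi$ has the {\sl multiplier} $\mu$ if
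$\psi(z+\gamma)=\mu(\gamma)\psi(z)$ for all $\gamma\in\Lambda$.

\begin{theorem}
\label{rep}
1) Every conformal immersion $r$ of a simply connected domain $W\subset\C$ into
$\R^4$ has a Weierstrass representation. It is unique up to the transformations
(\ref{gauge}) with $f=h$ holomorphic, under which $u\to e^{\bar h-h}u$.

2) A conformally immersed torus $r:\C/\Lambda\to\R^4$ has a representation with
a periodic potential if and only if its normal bundle is trivial. In any such
representation $\psi$ and $\varphi$ have real multipliers $\mu$ and $1/\mu$. All
such representations are obtained from one of them by taking
\begin{equation}
\label{lattice}
h=h_0+bz,\qquad \Im(b\gamma)\in\pi\Z\ \mbox{ for all }\gamma\in\Lambda .
\end{equation}
\end{theorem}

{\sc Proof.} 1) We have $r_z\neq0$ and $\det r_z=-\sum(x^k_z)^2=0$, so the rows of
$r_z$ span a line bundle $E$. Choose a nowhere vanishing section
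$(\psi_1,-\bar\psi_2)$ of $E$. There is a unique $\varphi$ with
$r_z=(\varphi_1,-\bar\varphi_2)^\top(\psi_1,-\bar\psi_2)$, that is, with $dr=\omega$.
Different choices are related by (\ref{gauge}). The linear system
$$
\db\psi_1=a\psi_1+\bar u\psi_2,\qquad \db\bar\psi_2=a\bar\psi_2-\bar u\bar\psi_1
$$
has determinant $-|\psi|^2$ and so defines functions $a$ and $u$. A Dirac equation
holds for $\psi$ exactly when $a=0$. Under (\ref{gauge}) we have $a\to a+f_\zb$ and
$u\to e^{\bar f-f}u$. The equation $f_\zb=-a$ is solvable in $W$, uniquely up to a
holomorphic function, and in the resulting gauge $L\psi=0$. As $d\omega=0$ and $\Psi$
is invertible, (\ref{green}) gives $L^\dagger\varphi=0$.

2) The normal vectors are
$\Phi^\top\left(\begin{smallmatrix}0&\bar\nu\\ \nu&0\end{smallmatrix}\right)\Psi$,
$\nu\in\C$, and (\ref{gauge}) multiplies $\nu$ by $e^{\bar f-f}$. Hence the normal
bundle has degree $\pm2\deg E$. If it is trivial, so is $E$, and we can begin with
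periodic $\psi,\varphi,a,u$. Solve $f_\zb=-a$ in the form $f=f_0+c\zb+\bar cz$, where
$f_0$ is periodic and $-c$ is the mean of $a$. Then $\bar f-f$ is periodic, and so is
the new potential.

Conversely, let $u$ be periodic. The shift by $\gamma\in\Lambda$ gives another
representation with the same potential, so the corresponding $h$ satisfies
$e^{\bar h-h}u=u$. Since $r$ is not harmonic, $u\ne0$ on an open set. There the
holomorphic function $e^h$ is real, so it is a real constant $\mu(\gamma)$. This
gives the multipliers, and $\nu=1$ is then a periodic nowhere vanishing normal field.

Finally, if $h$ relates two representations with periodic potentials, then $e^h$ has
a real multiplier. So $h_z$ is periodic, hence constant, and (\ref{lattice}) follows.
Any $h$ of this form keeps $u$ periodic. This proves the theorem.

\medskip

{\sc Remark.} The condition on the normal bundle holds for all embedded tori. It is
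not stated in \cite[Theorem 3]{T2} but is implicit in the proof given there; compare
\cite{Bo}.

\section{Conservation of the periods and of the Willmore functional}
\label{sec4}

\begin{theorem}
\label{main}
Let $u$ be a $\Lambda$-periodic solution of (\ref{flow}) for $0\le t<T$, where $P$
is an admissible operator with $\Lambda$-periodic coefficients depending smoothly on
$t$. In particular, $u$ may be any periodic solution of (\ref{ds2}) or (\ref{ds3}).
Let $\psi^0,\varphi^0$ satisfy the Dirac equations with the potential $u|_{t=0}$ and
have real multipliers $\mu$ and $1/\mu$. Then

1) the system (\ref{lin}) has a unique solution with these initial data and these
multipliers;

2) the periods of $\omega$ do not depend on $t$;

3) the integral $\int_{\C/\Lambda}|u|^2dx\,dy$ does not depend on $t$.

Thus a torus with a fixed periodic potential is deformed into tori of the same
conformal type, and the Willmore functional is preserved.
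\end{theorem}

The maps $r_t:\C/\Lambda\to\R^4$ so obtained are defined up to translations. They are
immersions as long as $\psi$ and $\varphi$ have no zeros, in particular for small $t$.

\medskip

{\sc Proof.} All integrals are taken over $\C/\Lambda$ with respect to $dx\,dy$. We
begin with 2) and 3), which are the assertions of \cite{T2}.

{\sl The periods.} For $\varphi$ and $\chi$ with multipliers $1/\mu$ and $\mu$ put
$\langle\varphi,\chi\rangle=\int(\varphi_1\chi_1+\varphi_2\chi_2)$. If a differential
operator $M$ has periodic coefficients, then
$\langle\varphi,M\chi\rangle=\langle M^\dagger\varphi,\chi\rangle$.

The form $\omega$ is determined by its first row, whose entries are the closed
periodic forms $\varphi_1\chi_1dz-\varphi_2\chi_2d\zb$ with $\chi=\psi$ and
$\chi=\psi^\ast$. In both cases $\chi$ has the multiplier $\mu$ and satisfies
$L\chi=0$ and $\chi_t=A\chi$. A closed periodic form is cohomologous to its mean, so
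we have to show that $\int\varphi_1\chi_1$ and $\int\varphi_2\chi_2$ are constant.

Let $\ell$ be $\zb$ or $z$, and put $\delta M=M\ell-\ell M$. This derivation
differentiates $M$ formally with respect to $\db$ or $\partial$, so it preserves the
periodicity of the coefficients. We have $\delta L=\diag(1,0)$ or $\diag(0,1)$, and
therefore our two integrals are $\langle\varphi,(\delta L)\chi\rangle$. Since $L_t$
has order zero, $\delta(L_t)=0$, and applying $\delta$ to (\ref{lab}) we get
$$
(\delta L)A-B(\delta L)=(\delta B)L-L(\delta A).
$$
Hence
$$
\frac{d}{dt}\langle\varphi,(\delta L)\chi\rangle
=\big\langle\varphi,\big((\delta L)A-B(\delta L)\big)\chi\big\rangle
=\langle\varphi,(\delta B)L\chi\rangle-\langle L^\dagger\varphi,(\delta A)\chi\rangle=0 .
$$

{\sl The Willmore functional.} By (\ref{flow}),
$$
\frac{d}{dt}\int|u|^2=2\,\Re\!\int\bar u\,(\bar P-P^\dagger)[u]
=2\,\Re\!\left(\int\bar u\,\bar P[u]-\int u\,P[\bar u]\right)=0,
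$$
because the last two integrals are complex conjugate.

{\sl Existence and uniqueness.} We use the standard fact that a linear parabolic system
$\chi_t=-(-\partial\db)^m\chi+(\mbox{terms of order}<2m)$ with smooth periodic
coefficients has a unique smooth periodic solution for any smooth periodic initial
data \cite{F}. The same is true with a fixed multiplier, which can be removed by an
exponential factor. Take $M=-\diag(\partial,\db)$ and $2m>\mathrm{ord}\,P$, and solve
$$
\psi_t=A\psi-(ML)^m\psi,\qquad \psi|_{t=0}=\psi^0 .
$$
By (\ref{lab}), $\chi=L\psi$ satisfies $\chi_t=B\chi-(LM)^m\chi$ with zero initial
data. Both systems are of the above type. So $L\psi=0$, and then $\psi_t=A\psi$.
Conversely, any $\psi$ satisfying (\ref{lin}) solves the first system and is therefore
unique. For $\varphi$ we replace $L,A,B,M$ by $L^\dagger,-B^\dagger,-A^\dagger,-M$,
which preserves (\ref{lab}).

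For a torus the multipliers are real by Theorem \ref{rep} and the periods vanish at
$t=0$. So the last assertion follows from 2), 3), and (\ref{willmore}). This proves
the theorem.

\section{The higher equations and the choice of a potential}
\label{sec5}

We work with formal series $\sum_{k\le m}a_k\partial^k$ with periodic coefficients,
multiplied by the Leibniz rule. The subscript $+$ denotes the part with $k\ge0$.

\begin{proposition}
\label{higher}
To every periodic $u$ there correspond admissible operators $P_n=\partial^n+\dots$,
$n\ge0$, with periodic coefficients. Here $P_0=1$, $P_1=\partial$, and $P_2,P_3$ are
as in \S\ref{sec2}. The operators $\widetilde P_n$ corresponding to
$\widetilde u=e^{\bar h-h}u$, with $h$ as in (\ref{lattice}), satisfy
\begin{equation}
\label{binom}
e^{-h}\widetilde P_ne^h=P_{n,b}:=\sum_{k=0}^n\binom nk b^{n-k}P_k .
\end{equation}
\end{proposition}

{\sc Proof.} Put $N=\bar u\,\partial^{-1}u$. By (\ref{div}), $Ru-\bar uQ=[P,N]_+$, so
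$P$ is admissible if and only if $[\db+N,P]_+=0$. We look for
$S=1+\sum_{k\ge1}s_k\partial^{-k}$ with periodic $s_k$ and
$C=\sum_{k\ge1}c_k\partial^{-k}$ with constant $c_k$ such that
$$
(\db+N)S=S(\db+C).
$$
The coefficient of $\partial^{-k}$ expresses $\db s_k-c_k$ through $u$ and the $s_j,c_j$
with $j<k$. Its mean determines $c_k$, and then a periodic $s_k$ exists. For another
solution $(SV,C_1)$ we have $V_\zb=VC_1-CV$, and by induction the coefficients of $V$
are constant. So $K=S\partial S^{-1}$ depends only on $u$. It commutes with $\db+N$,
because $\partial$ commutes with $\db+C$.

Put $P_n=(K^n)_+$. Then $[\db+N,P_n]=[\db+N,P_n-K^n]$ has negative order, so $P_n$ is
admissible. From $KS=S\partial$ we find
$K=\partial+k_1\partial^{-1}+k_2\partial^{-2}+\dots$ with $k_1=-\partial s_1$ and
$k_2=\partial(s_1^2/2-s_2)$. Hence the lower coefficients of
$(K^2)_+=\partial^2+2k_1$ and $(K^3)_+=\partial^3+3k_1\partial+3(k_2+k_{1z})$ have zero
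means, and (\ref{adm}) identifies them with those in \S\ref{sec2}.

For $\widetilde u$ we have $\widetilde N=e^hNe^{-h}$ and may take
$\widetilde S=e^hSe^{-h}$. Then $\widetilde K=e^h(K+b)e^{-h}$, which gives
(\ref{binom}). This proves the proposition.

\medskip

We define the DS$_n$ equation as (\ref{flow}) with $P=\varepsilon P_n$, where
$\varepsilon=1$ for odd $n$ and $\varepsilon=-i$ for even $n$. This fixes the nonlocal
terms in the whole hierarchy, and Theorem \ref{main} shows that

\begin{itemize}
\item
{\sl every DS$_n$ equation deforms tori with periodic potentials into tori and
preserves the Willmore functional.}
\end{itemize}

By (\ref{div}) and (\ref{binom}), the DS$_n$ deformation defined by $\widetilde u$ is
gauge equivalent to the deformation defined by $u$ and $\varepsilon P_{n,b}$. It was
observed in \cite[\S4]{T2}, on the example of DS$_3$, that different $b$ give
geometrically different deformations. Some restriction is needed here. Constant
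multiples of $P_0$ and $P_1$ generate only constant gauge transformations and shifts
of $z$, so for $n=2$ the choice of $b$ affects only the parameterization. For $n\ge3$
the observation can be made precise as follows.

Call two deformations of a torus {\sl equivalent} if they differ by smooth families of
motions of $\R^4$ and of diffeomorphisms of the torus starting at the identity. Such
diffeomorphisms are conformal, hence are shifts of $z$. So for equivalent deformations
the initial values of $(|u|^2)_t$ agree modulo the real span ${\cal T}$ of $(|u|^2)_x$
and $(|u|^2)_y$.

\begin{proposition}
Let $n\ge3$ and suppose that $\sigma=u\bar u_{zz}-\bar uu_{zz}$ does not lie in
${\cal T}\otimes\C$. As $b$ runs over the lattice (\ref{lattice}), the initial values
of $(|u|^2)_t$ for the DS$_n$ deformations fall into infinitely many classes modulo
${\cal T}$. Deformations from different classes are not equivalent.
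\end{proposition}

{\sc Proof.} For $P=cP_0$, $cP_1$, $cP_2$, the equation (\ref{flow}) gives
$(|u|^2)_t=0$, $2\,\Re(c(|u|^2)_z)$, $2\,\Re(c\sigma)$ respectively. By (\ref{binom}),
the value of $(|u|^2)_t$ modulo ${\cal T}$ is a polynomial in $b,\bar b$ with the leading
part $n(n-1)\Re(\varepsilon b^{n-2}\sigma)$. By assumption this part is nonzero. A
nonconstant polynomial takes infinitely many values on a lattice, which proves the
proposition.

\medskip

{\sc Example.} Take a closed plane curve with arc length $x$, tangent angle $\theta(x)$,
and nonconstant curvature $\kappa=\theta_x$. Its product with a unit circle is
represented by
$$
\psi=\left(\cos\tfrac{\theta+y}2,\ \sin\tfrac{\theta+y}2\right)^\top,\quad
\varphi=\left(\cos\tfrac{\theta-y}2,\ \sin\tfrac{\theta-y}2\right)^\top,\quad
u=\frac{i-\kappa}4 .
$$
Here $\sigma=-i\kappa_{xx}/32$, and ${\cal T}$ is spanned by $\kappa\kappa_x$. A relation
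$\kappa_{xx}=c\kappa\kappa_x$ would be a linear equation for the function $\kappa_x$,
which has a zero, and would force $\kappa_x\equiv0$. So the proposition applies to all
these tori.

\end{document}
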